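\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue, linkcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\mM{{\mathbb M}}
\def\vu{{\mathbf u}}
\def\vv{{\mathbf v}}
\def\vx{{\mathbf x}}
\def\vn{{\mathbf n}}
\def\ep{\varepsilon}
\def\pa{\partial}
\def\pt{\pa_t}
\def\fco{{\mathsf F}}
\def\gco{{\mathsf G}}
\def\sg{{\mathfrak g}}
\def\cB{{\mathcal B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Pseudomomentum and uniform estimates]{Pseudomomentum and uniform estimates for shallow water on a fast rotating surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating shallow water equations, PDEs on surfaces, uniform estimates, variable Coriolis parameter, potential vorticity, pseudomomentum}

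\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng and Schochet that solutions of the rotating shallow water equations on a surface of revolution are bounded in $H^k$, $k>2$, on a time interval independent of the small Froude and Rossby numbers. The commutator calculations of the earlier proofs are replaced by the conservation of pseudomomentum, which takes a few lines to check and supplies an elliptic operator commuting with the large operator. The argument also covers the physical Coriolis parameter on every smooth surface of revolution with positive curvature.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\mM$ be a closed surface of revolution about the $z$ axis with outward unit normal $\vn$, and let $J\vu=\vu\times\vn$ be the clockwise quarter turn of tangent vectors. A thin layer of fluid on $\mM$ with velocity $\vu$ and depth $1+\delta h$ obeys the rotating shallow water equations
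\begin{subequations}\label{RSW}
\begin{align}
\pt\vu+\nabla_\vu\vu+\frac1\delta\nabla h+\frac{\fco}{\ep}J\vu&=0,\\
\pt h+\nabla_\vu h+h\dv\vu+\frac1\delta\dv\vu&=0.
\end{align}
\end{subequations}
Here $\nabla_\vu$ is the covariant derivative, and $\delta,\ep>0$ are the Froude and Rossby numbers. The Coriolis parameter $\fco$ is a function on $\mM$, normalised to be $1$ at the north pole. It may depend on $\delta$ and $\ep$.

As in \cite{CS19}, we describe $\mM$ in terms of longitude $p_1$ and colatitude $p_2$ by
\begin{equation}\label{surface}
\begin{gathered}
(x,y,z)=R(p_2)\,(\cos p_1\sin p_2,\ \sin p_1\sin p_2,\ \cos p_2),\qquad 0<R\in C^\infty([0,\pi]),\\
R(0)=R(\pi)=1,\qquad R^{(m)}(0)=R^{(m)}(\pi)=0\quad\text{for}\quad 1\le m\le k.
\end{gathered}
\end{equation}
Its metric is $g_1dp_1^2+g_2dp_2^2$, where $g_1=R^2\sin^2p_2$ and $g_2=R^2+(R')^2$. We write $\|\cdot\|_j$ for the usual $H^j(\mM)$ norm, to which the div-curl norm of \cite{CS19} is equivalent.

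The parameters and the initial data are assumed to satisfy, for a fixed constant $A\ge2$,
\begin{equation}\label{data}
\delta\le A\min\{\ep,1\},\qquad \|(\vu_0,h_0)\|_k\le A,\qquad 1+\delta h_0\ge 1/A.
\end{equation}
The last inequality keeps the depth positive, so that \eqref{RSW} is hyperbolic. For small $\delta$ it follows from the one before it. Our purpose is to give a simple proof of the main result of \cite{CS19}.

\begin{theorem}[Cheng--Schochet]\label{thm:main}
Let $k>2$ be an integer and let $\mM$ be given by \eqref{surface}. Suppose that $\fco\in C^k(\mM)$, that $\pa_1\fco=0$, and that
\begin{equation}\label{cond:F}
\Big\|\frac{(\pa_2\fco)\sqrt{g_1g_2}-C_\fco\, g_1g_2}{g_2}\Big\|_k\le C_\fco'\,\ep
\end{equation}
with fixed constants $C_\fco,C_\fco'$. Then there are $T_m,B>0$, independent of $\delta$ and $\ep$, such that under \eqref{data} the system \eqref{RSW} has a unique solution in $C([0,T_m];H^k)$, and $\|(\vu,h)(t)\|_k\le B$ on $[0,T_m]$.
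\end{theorem}

Hypothesis \eqref{cond:F} implies that, after $\fco$ is changed by $O(\ep)$, the field $J\nabla\fco$ is a constant multiple of the generator $K:=\pa_1$ of rotations about the axis (Lemma \ref{lem:geo}). So Theorem \ref{thm:main} follows from the case $w\equiv1$ of the next statement. The weight $w$ requires no additional argument.

\begin{theorem}\label{thm:general}
Let $k>2$ be an integer and let $\mM$ be a closed oriented surface with a metric of class $W^{k+1,\infty}$. Fix functions $\fco_0,w\in W^{k+1,\infty}(\mM)$ such that
\begin{equation}\label{cond:K}
w>0\quad\text{and}\quad wJ\nabla\fco_0\ \text{ is a smooth Killing field (possibly zero).}
\end{equation}
If $\fco=\fco_0+\ep\gco$ with $\|\gco\|_k$ bounded independently of $\delta$ and $\ep$, then the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

For instance, the planet may be a spheroid of any fixed eccentricity.

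\begin{corollary}\label{cor}
The conclusion of Theorem \ref{thm:main} holds if $\mM$ is a smooth closed surface of revolution with Gauss curvature $\kappa>0$ and $\fco$ is the $z$ component of $\vn$.
\end{corollary}

\begin{proof}
Let $s$ be arclength along meridians from the north pole, and $\rho(s)$ the distance to the axis. Then $\fco=\rho'$, $\rho''=-\kappa\rho$ and $JK=\rho\,\pa_s$. Thus $\kappa^{-1}J\nabla\fco=K$, and Theorem \ref{thm:general} applies with $w=1/\kappa$ and $\gco=0$.
\end{proof}

The obstacle to such estimates is that differentiating \eqref{RSW} produces the large coefficient $\ep^{-1}\nabla\fco$. On the equatorial $\beta$-plane it was overcome by Dutrifoy and Majda \cite{DM06}. The strategy of differentiating only with an operator that commutes with the large terms, which we also follow, is that of Dutrifoy, Majda and Schochet \cite{DMS09}. For incompressible flow on the round sphere the Laplacian is such an operator \cite{CM13}. Taylor \cite{Tay16} studies incompressible flow in the setting of Corollary \ref{cor}, and uses vorticity together with angular momentum to prove stability of zonal flows.

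\subsection{Comparison with the earlier proofs}
For \eqref{RSW}, Cheng and Schochet add a corrector to the Laplacian and then compute the commutator with the large operator. In \cite{CS19} the Hodge decomposition reduces this commutator to two scalar operators, which are evaluated in coordinates, first in an exact case and then under \eqref{cond:F}. Their later paper \cite{CS26} treats the round sphere and even $k\ge4$. There the corrector is found by computer algebra and verified by calculating four commutators, with differential forms and spherical coordinates.

We begin instead with a quadratic invariant of the linearised flow, the \emph{pseudomomentum}. It is classical in geophysical fluid dynamics: see Ripa \cite{Rip83} for shallow water, and Held \cite{Hel87} for a hierarchy of invariants derived from it in quasi-geostrophic theory. The symmetric operator representing a quadratic invariant automatically commutes with the large operator $L$. Our observation is that, for the pseudomomentum, this operator becomes elliptic when $L^2$ is subtracted. Thus no corrector has to be sought, and the commutation needs neither the Hodge decomposition nor coordinates. No approximate commutation is needed either, since the $O(\ep)$ part of $\fco$ is treated as a bounded source term.

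Section \ref{sec:comm} proves the conservation law and constructs the commuting operator. Section \ref{sec:energy} gives the energy estimates and proves Theorem \ref{thm:general}. Section \ref{sec:geo} checks that Theorem \ref{thm:main} is a special case.

\section{\bf Commuting operator}\label{sec:comm}

In this section and the next we assume the hypotheses of Theorem \ref{thm:general}. Constants $C$ may depend on $\mM,k,A,\fco_0,w$ and the bound for $\|\gco\|_k$, but on nothing else. Adjoints refer to the real $L^2(\mM)$ inner product $\langle\,,\rangle$. With $\curl:=-\dv J$, we have the usual identities
\begin{equation}\label{calculus}
\curl\nabla\phi=0,\qquad \curl J\vv=\dv\vv,\qquad
\nabla_\vv\vv=\tfrac12\nabla|\vv|^2+(\curl\vv)J\vv.
\end{equation}

Set $\mu:=\delta/\ep\le A$, $f:=\mu\fco_0$ and $Y:=wJ\nabla f$. By \eqref{cond:K}, $Y$ is a Killing field, so
\begin{equation}\label{killing}
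\vv\cdot\nabla_\vv Y=0\quad\text{for all }\vv,\qquad \dv Y=0.
\end{equation}
On pairs $V=(\vv,\phi)$ of a vector field and a function, define
\[
LV:=(\nabla\phi+fJ\vv,\ \dv\vv),\qquad
QV:=\curl\vv-f\phi,\qquad
SV:=(\phi Y,\ \vv\cdot Y).
\]
Then $\delta^{-1}L$ is the large operator of \eqref{RSW} and $QV$ is the linearised potential vorticity. The operator $L$ is skew-symmetric, because $V\cdot LV=\dv(\phi\vv)$. The operator
\[
P:=Q^*wQ+S
\]
is symmetric, and $\langle PV,V\rangle=\int_\mM \big(w(QV)^2+2\phi\,\vv\cdot Y\big)$ is the pseudomomentum, up to a constant factor.

\begin{lemma}\label{lem:comm}
For smooth $V$ we have $\langle PV,LV\rangle=0$. Consequently $PL=LP$.
\end{lemma}

\begin{proof}
By \eqref{calculus}, $QLV=\dv(f\vv)-f\dv\vv=\vv\cdot\nabla f$. Hence $wQLV=J\vv\cdot Y$, and
\begin{equation}\label{half}
\langle Q^*wQV,LV\rangle=\int_\mM (QV)\,J\vv\cdot Y.
\end{equation}
Integrating by parts and using \eqref{killing} and \eqref{calculus}, we have $\int_\mM\phi\,Y\cdot\nabla\phi=0$ and
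\[
\int_\mM(\vv\cdot Y)\dv\vv=-\int_\mM\nabla_\vv\vv\cdot Y=-\int_\mM(\curl\vv)\,J\vv\cdot Y.
\]
Therefore $\langle SV,LV\rangle=\int_\mM(f\phi-\curl\vv)\,J\vv\cdot Y$, which cancels \eqref{half}. This proves the first claim. Polarising it gives
$0=\langle PV,LW\rangle+\langle PW,LV\rangle=\langle(PL-LP)V,W\rangle$ for all smooth $V,W$.
\end{proof}

It follows that
\begin{equation}\label{def:M}
M:=P-L^2=L^*L+Q^*wQ+S\qquad\text{satisfies}\qquad ML=LM.
\end{equation}
The principal symbol of $M$ at $\xi\ne0$ is the symmetric matrix with quadratic form
\[
|\xi|^2\phi^2+(\xi\cdot\vv)^2+w\,(J\xi\cdot\vv)^2 .
\]
This is positive definite and independent of $\mu$. The coefficients of $M$ in a chart contain at most two derivatives of the metric, $f$ and $w$, so they are bounded in $W^{k-1,\infty}$ uniformly for $\mu\le A$. The interior estimate for second order elliptic systems \cite{ADN64} therefore gives
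\begin{equation}\label{elliptic}
\|V\|_{j+2}\le C\big(\|MV\|_j+\|V\|_0\big)\quad\text{for}\quad V\in H^{j+2},\quad 0\le j\le k-2.
\end{equation}

\begin{remark}
When $w\equiv1$, expanding \eqref{def:M} gives $M=-\Delta+f^2+2S$, with $\Delta$ the Hodge Laplacian. Up to sign and an additive constant this is the corrected Laplacian of \cite{CS19,CS26}, so Lemma \ref{lem:comm} explains why that operator exists. We do not use the expansion.
\end{remark}

\section{\bf Uniform estimates}\label{sec:energy}

\subsection{Symmetric form}
We use the classical sound speed variable (see e.g.\ \cite{MUK86}), defining $\eta$ by
\[
1+\tfrac\delta2\eta=\sqrt{1+\delta h},\qquad\text{so that}\qquad
\eta=\frac{2h}{1+\sqrt{1+\delta h}},\qquad h=\eta+\tfrac\delta4\eta^2 .
\]
Put $U=(\vu,\eta)$. By \eqref{data} and the chain rule in the algebra $H^k$, we have $\|U(0)\|_k\le C$. System \eqref{RSW} becomes
\begin{equation}\label{sym}
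\pt U+\cB U=N,\qquad
\cB:=\nabla_\vu+\Big(\frac1\delta+\frac\eta2\Big)L,\qquad
N:=\Big(\big(\tfrac12f\eta-\gco\big)J\vu,\ 0\Big).
\end{equation}
The two systems are equivalent for classical solutions, since $1+\delta h$ in the first and $1+\frac\delta2\eta$ in the second stay positive along particle paths.

In a chart with metric matrix $\sg$, system \eqref{sym} is symmetric hyperbolic with symmetriser $\operatorname{diag}(\sg,1)$. We use the following standard facts \cite{Fri54,Kat75}, \cite[Ch.~16]{TayPDE} for \emph{fixed} $\delta,\ep$ only.
\begin{enumerate}
\item[(a)] System \eqref{sym} has a unique maximal solution $U\in C([0,T^*);H^k)$. If $T^*<\infty$, then $\|U(t)\|_k$ is unbounded on $[0,T^*)$.
\item[(b)] Given $U\in C([0,T];H^k)$, the linear equation $\pt V+\cB V=0$ has a solution operator $E(t,s)$, strongly continuous on $H^j$ for $0\le j\le k$. Every solution $V\in C([s,T];L^2)$ of $\pt V+\cB V=Z$ with $Z\in C([s,T];L^2)$ is given by Duhamel's formula.
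\end{enumerate}

\subsection{Bounds on the solution operator}

\begin{lemma}\label{lem:linear}
Let $U\in C([0,T];H^k)$ satisfy $\int_0^T\|U\|_k\,dt\le1$. Then
\begin{equation}\label{prop}
\|E(t,s)\|_{H^j\to H^j}\le C\quad\text{for}\quad 0\le s\le t\le T,\quad j=0,1,\dots,k.
\end{equation}
\end{lemma}

\begin{proof}
Let $V(t)=(\vv,\phi)=E(t,s)V(s)$. If $V(s)\in H^1$, then $V\cdot LV=\dv(\phi\vv)$ gives
\[
\frac{d}{dt}\|V\|_0^2=\int_\mM\big((\dv\vu)|V|^2+\phi\,\vv\cdot\nabla\eta\big)\le C\|U\|_k\|V\|_0^2 .
\]
Gronwall's inequality and density prove \eqref{prop} for $j=0$.

Now assume \eqref{prop} for some $j\le k-2$, and let $V(s)\in H^{j+2}$. Since $ML=LM$, the factor $1/\delta$ drops out of $[\cB,M]$, and in the sense of distributions
\begin{equation}\label{MV}
(\pt+\cB)MV=Z:=[\nabla_\vu,M]V+\tfrac12[\eta,M]LV .
\end{equation}
The third derivatives of $V$ cancel in $Z$, because $\eta$ and the principal part of $\nabla_\vu$ are scalar. So in a chart $Z$ is a sum of products $c\,\pa^\alpha U\,\pa^\gamma V$ with $|\alpha|,|\gamma|\le2$, $|\alpha|+|\gamma|\le3$ and $\|c\|_{W^{k-2,\infty}}\le C$. In two dimensions, multiplication is bounded from $H^a\times H^b$ to $H^j$ if $a,b\ge j$ and $a+b>j+1$. These conditions hold for $a=k-|\alpha|$ and $b=j+2-|\gamma|$, as $k>2$. Hence
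\[
\|Z\|_j\le C\|U\|_k\|V\|_{j+2}.
\]
Apply Duhamel's formula to \eqref{MV}, and use \eqref{prop} for $j$ and for $0$ together with \eqref{elliptic}. The result is
\[
\|V(t)\|_{j+2}\le C\|V(s)\|_{j+2}+C\int_s^t\|U\|_k\|V\|_{j+2}\,d\tau ,
\]
and Gronwall's inequality proves \eqref{prop} for $j+2$.

In particular \eqref{prop} holds for $j=0$ and $j=2$. It then holds for $j=1$ by interpolation, since $H^1=[L^2,H^2]_{1/2}$. Steps of two now reach every $j\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $U$ be the maximal solution of \eqref{sym}. Consider any $T<T^*$ with $T\le1$ and $\int_0^T\|U\|_k\,dt\le1$. Since $H^k$ is an algebra, $\|N\|_k\le C(1+\|U\|_k)\|U\|_k$. Duhamel's formula and Lemma \ref{lem:linear} give
\[
\|U(t)\|_k\le C\|U(0)\|_k+C\int_0^t\big(1+\|U\|_k\big)\|U\|_k\,d\tau\quad\text{for}\quad t\le T .
\]
As $\int_0^T(1+\|U\|_k)\,dt\le2$, Gronwall's inequality yields $\|U\|_k\le B_1$ on $[0,T]$, with $B_1\ge1$ independent of $T,\delta,\ep$.

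Set $T_m:=1/(2B_1)$. The integral $\int_0^T\|U\|_k\,dt$ cannot reach $1$ at a time $T\le T_m$ with $T<T^*$, because the bound just proved would make it at most $1/2$. So $\|U\|_k\le B_1$ on $[0,T_m]\cap[0,T^*)$, and $T^*>T_m$ by (a). Finally, $h=\eta+\frac\delta4\eta^2$ is uniformly bounded in $H^k$ as well.
\end{proof}

\section{\bf The geometry near the poles}\label{sec:geo}

It remains to put the hypotheses of Theorem \ref{thm:main} in the form used above. Away from the poles we use the coordinates $(p_1,p_2)$, in which the metric is smooth. Near either pole $\rho=R\sin p_2$ has nonzero derivative, so $p_2$ is a smooth function of $\rho\in[0,\rho_0]$ for some $\rho_0<1$. There we use the coordinates $\vx=(x,y)$ on the disc $D=\{|\vx|=\rho<\rho_0\}$. These charts form a smooth atlas, in which the Killing field $K$ is smooth. Note that
\begin{equation}\label{sigma}
JK=\sqrt{g_1/g_2}\;\pa_2=\nabla\sigma,\qquad\text{where}\qquad \sigma(p_2):=\int_0^{p_2}\sqrt{g_1g_2}\,dp .
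\end{equation}

\begin{lemma}\label{lem:geo}
Under the hypotheses of Theorem \ref{thm:main},
\begin{enumerate}
\item[(i)] the metric and $\fco_0:=1+C_\fco\sigma$ are of class $W^{k+1,\infty}$, and $J\nabla\fco_0=-C_\fco K$;
\item[(ii)] the function $\gco:=(\fco-\fco_0)/\ep$ satisfies $\|\gco\|_k\le CC_\fco'$, with $C$ depending only on $\mM$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{surface}, each cap is a graph with $z^2=1-\rho^2+\rho^{k+1}b(\rho)$, where $b$ is smooth on $[0,\rho_0]$. Its metric matrix is therefore
\[
\sg=I+\Big(\frac1\rho\frac{dz}{d\rho}\Big)^2\vx\otimes\vx
=I+\frac{\vx\otimes\vx}{1-\rho^2}+\rho^{k-1}\tilde b(\rho)\,\vx\otimes\vx
\]
with $\tilde b$ smooth on $[0,\rho_0]$. Derivatives of order $m$ of the last term are $O(\rho^{k+1-m})$, so $\sg\in W^{k+1,\infty}$. The claims about $\fco_0$ now follow from \eqref{sigma}.

(ii) The function $\gco$ is $C^k$, is independent of $p_1$, and vanishes at the north pole. Since $H^{k-1}\subset L^\infty$, it suffices to bound its first derivatives in $H^{k-1}$. Hypothesis \eqref{cond:F} says exactly that
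\[
\psi:=\sqrt{g_1/g_2}\;\pa_2\gco\qquad\text{satisfies}\qquad\|\psi\|_k\le C_\fco' .
\]
This gives the bound away from the poles.

On a cap, the fields $\sqrt{g_1/g_2}\,\pa_2$ and $\vx\cdot\pa_\vx$ are both meridional, with lengths $\rho$ and $\rho\sqrt{\det\sg}$. Thus $\vx\cdot\pa_\vx\gco=\tilde\psi:=\pm\sqrt{\det\sg}\,\psi$, and $\|\tilde\psi\|_{H^k(D)}\le CC_\fco'$ by (i). Differentiating this relation gives $\frac{d}{ds}\big[s\,(\pa_\vx\gco)(s\vx)\big]=(\pa_\vx\tilde\psi)(s\vx)$, whence
\[
(\pa_\vx\gco)(\vx)=\int_0^1(\pa_\vx\tilde\psi)(s\vx)\,ds .
\]
The dilations $\chi\mapsto\chi(s\,\cdot)$, $0<s\le1$, are uniformly bounded on $H^{k-1}(D)$. Indeed, they multiply the $L^2(D)$ norm of a derivative of order $m\ge1$ by at most $s^{m-1}$, and they do not increase $\sup_D|\chi|\le C\|\chi\|_{H^{k-1}(D)}$. Minkowski's inequality now gives $\|\pa_\vx\gco\|_{H^{k-1}(D)}\le CC_\fco'$.
\end{proof}

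\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:geo}, Theorem \ref{thm:general} applies with $w\equiv1$.
\end{proof}

\end{document}
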